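\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{corollary}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\supp}{\operatorname{supp}}

\title[The quantum variance bound on the vertical geodesic]
{A Short Proof of the Quantum Variance Bound for Maass Forms on the Vertical Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_j$ run through the even $L^2$-normalised Hecke--Maass cusp forms for
$\mathrm{PSL}_2(\mathbb Z)$, with spectral parameters $t_j$. Sun and Zhang
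recently proved that
\[
 \sum_{T<t_j\le T+U}L(1,\sym^2u_j)
 \left|\int_0^\infty\psi(y)\Bigl(|u_j(iy)|^2-\frac6\pi\Bigr)\frac{dy}{y}\right|^2
 \ll_{\psi,\eps}T^{1+\eps}
\]
for $\psi\in C_c^\infty(0,\infty)$ and $1\le U\le T$. We give a short proof
from the same two arithmetic inputs, the Luo--Sarnak variance bound and
Jutila's large sieve. Viewed as a radial function on the plane, a product of
two $K$-Bessel functions of equal order has an elementary Fourier transform.
This reduces the analysis of the Bessel integrals to one integration by
parts, and the shifts in the off-diagonal sum need not be truncated.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, and give the modular surface
$X=\Gamma\backslash\mathbb H$ the measure $d\mu=dx\,dy/y^2$, of total mass
$\pi/3$. Lindenstrauss \cite{Lindenstrauss} and Soundararajan \cite{Sound}
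proved that the probability measures $|u|^2d\mu$ attached to Hecke--Maass
cusp forms converge to $\frac3\pi d\mu$ as the eigenvalue grows. Geodesics
are null sets, so the distribution of $|u|^2$ along one of them is a separate
problem.

The odd forms vanish on the imaginary axis. We therefore let $u_j$ run
through an orthonormal basis of the \emph{even} Hecke--Maass cusp forms, with
eigenvalues $1/4+t_j^2$; every sum over $j$ in this paper is over these
forms. For real-valued $\psi\in C_c^\infty(0,\infty)$ put
\[
 \mu_j(\psi)=\int_0^\infty\psi(y)|u_j(iy)|^2\,\frac{dy}{y},\qquad
 M(\psi)=\frac6\pi\int_0^\infty\psi(y)\,\frac{dy}{y},\qquad
 L_j=L(1,\sym^2u_j).
\]
Young \cite[Conjecture~1.1]{Young} predicted that the even forms
equidistribute on the axis, with twice the density that they have on the
surface.

\begin{conjecture}\label{conj:young}
For each such $\psi$, one has $\mu_j(\psi)\to M(\psi)$ as $t_j\to\infty$.
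\end{conjecture}

Young proved the analogue for Eisenstein series. Assuming the generalised
Lindel\"of hypothesis, Sun and Zhang \cite{SZ-GLH} obtained
Conjecture~\ref{conj:young} with error $O(T^{-1/4+\eps})$ for $t_j\asymp T$.
Unconditional results come from estimating a variance. On the surface this
was done by Luo and Sarnak \cite{LuoSarnak}, and in short spectral intervals
by Jung \cite{Jung} and by Wang, Wang and Zhu \cite{WWZ}. On the imaginary
axis, the variance for holomorphic forms was computed by Zenz \cite{Zenz},
and for short ranges of weights by Sun and Zhang \cite{SZ-hol}.

The purpose of this paper is to give a short proof of the following theorem
on Maass forms, which is due to Sun and Zhang \cite[Theorem~1.2]{SZ}.

\begin{theorem}\label{thm:main}
Let $\psi\in C_c^\infty(0,\infty)$ be real-valued and let $\eps>0$. Then,
uniformly for $T\ge2$ and $1\le U\le T$,
\begin{equation}\label{eq:main}
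 \sum_{T<t_j\le T+U}L_j\,|\mu_j(\psi)-M(\psi)|^2\ll_{\psi,\eps}T^{1+\eps}.
\end{equation}
\end{theorem}

As in \cite{SZ}, this limits the number of forms that can deviate from
Young's prediction.

\begin{corollary}
Let $\eta>0$. The number of $j$ with $T<t_j\le2T$ and
$|\mu_j(\psi)-M(\psi)|>T^{-\eta}$ is $O_{\psi,\eps}(T^{1+2\eta+\eps})$.
\end{corollary}

\begin{proof}
Since $L_j\gg_\eps t_j^{-\eps}$ by \cite{HL}, each such form contributes
$\gg_\eps T^{-2\eta-\eps}$ to \eqref{eq:main} with $U=T$.
\end{proof}

\noindent{\bf Outline of the proof of Theorem~\ref{thm:main}.}
We keep the arithmetic framework of \cite{SZ}. The Fourier expansion splits
$\mu_j(\psi)$ into a diagonal part, to which the theorem of Luo and Sarnak
applies, and a multiple of
\[
 \sum_{m<n}\lambda_j(m)\lambda_j(n)B_{m,n}(t_j),
\]
where the $\lambda_j(n)$ are the Hecke eigenvalues and
\begin{equation}\label{eq:B-def}
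 B_{m,n}(t)=4\sinh(\pi t)\int_0^\infty
 \psi(y)K_{it}(2\pi my)K_{it}(2\pi ny)\,dy.
\end{equation}
This sum is cut into dyadic blocks, linearised by the Hecke relation, and
estimated by Jutila's large sieve on spectral intervals whose length is
adapted to the block.

Most of \cite{SZ} is spent on making the sieve applicable. Uniform Bessel
bounds and iterated commutators are used there to remove the terms with
$n^2-m^2>T^{1+\eps}$. The $t$-derivatives of every order of the remaining
integrals are bounded through a kernel with logarithmic singularities.
Finally, vector-valued Fourier series separate $t_j$ from $m$ and $n$.

We avoid these three steps. Parseval's formula on $\R^2$ gives
\[
 B_{m,n}(t)=\int_0^\infty g(r)\,\xi'(r)\sin\bigl(t\xi(r)\bigr)\,dr,
 \qquad \cosh\xi(r)=\frac{m^2+n^2+r^2}{2mn},
\]
where the Schwartz function $g$ depends only on $\psi$. Estimating this
integral trivially, before and after an integration by parts, shows for
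$t\asymp T$ and $m<n\ll T$ that
\[
 B_{m,n}(t)\ll\frac1{T+n^2-m^2},\qquad
 B_{m,n}'(t)\ll\frac{\log(n/m)}{T+n^2-m^2}.
\]
These bounds are too weak to discard any terms, but no terms have to be
discarded. On the block $n\asymp N$, $n-m\asymp R$, the sieve costs a factor
$T(T+NR)$, and there are $O(NR)$ coefficients of size $O(1/(T+NR))$. Every
block therefore contributes
\[
 \ll T^\eps\cdot T(T+NR)\cdot\frac{NR}{(T+NR)^2}\le T^{1+\eps}.
\]
Only the first $t$-derivative is needed, because we separate the variables by
the fundamental theorem of calculus. This is a standard device, familiar from
Gallagher's proof of the large sieve \cite{Gallagher}.

The Fourier transform that we use is classical. It is a case of
\cite[6.578.10]{GR}, and product formulas of this type go back to Dixon and
Ferrar \cite{DixonFerrar}; we include a proof. The closest application known
to us is that of Jung \cite[\S5 of the arXiv version]{Jung}, who expresses
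integrals like \eqref{eq:B-def} through the spherical function
$P_{-1/2+it}(\cosh\xi)$ of the hyperbolic plane and then uses its asymptotic
expansion. Taking the Fourier transform in two variables produces instead the
spherical function $\sin(t\xi)/(t\sinh\xi)$ of hyperbolic three-space, for
which no expansion is required.

\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{sec:prelim} states the quoted results and disposes of the
diagonal and of the exponentially small tail. Section~\ref{sec:bessel} proves
the formula and the bounds for $B_{m,n}$. Section~\ref{sec:sieve} applies the
large sieve to a block, and Section~\ref{sec:proof} adds up the blocks.

\section{Preliminaries}\label{sec:prelim}

The terms in \eqref{eq:main} are nonnegative, so we may take $U=T$. From now
on implied constants may depend on $\psi$ and $\eps$, and the value of $\eps$
may change from line to line. We write $\tau$ for the divisor function and
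$e(x)=e^{2\pi ix}$.

We use the standard expansion and normalisation (see \cite{IwaniecBook})
\[
 u_j(x+iy)=\rho_j(1)\sqrt y\sum_{n\ne0}\lambda_j(|n|)K_{it_j}(2\pi|n|y)e(nx),
 \qquad |\rho_j(1)|^2=\frac{2\cosh(\pi t_j)}{L_j}.
\]
The $\lambda_j(n)$ are real, obey the trivial bound
$|\lambda_j(n)|\le\tau(n)\sqrt n\le2n$, and satisfy
\begin{equation}\label{eq:hecke}
 \lambda_j(m)\lambda_j(n)=\sum_{d\mid(m,n)}\lambda_j(mn/d^2).
\end{equation}
For real $t$ and $z>0$, the Bessel function
\begin{equation}\label{eq:K}
 K_{it}(z)=\frac12\int_0^\infty e^{-\frac z2(v+1/v)}\,v^{it}\,\frac{dv}{v}
\end{equation}
is real and even in $t$. Squaring the expansion at $x=0$ and separating the
terms with equal indices gives
\begin{equation}\label{eq:split}
 \mu_j(\psi)=D_j+\frac{4\coth(\pi t_j)}{L_j}\,S_j,
\end{equation}
where
\[
 D_j=4|\rho_j(1)|^2\sum_{n\ge1}\lambda_j(n)^2
 \int_0^\infty\psi(y)K_{it_j}(2\pi ny)^2\,dy,\qquad
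 S_j=\sum_{1\le m<n}\lambda_j(m)\lambda_j(n)B_{m,n}(t_j).
\]

\subsection{The diagonal terms}

Luo and Sarnak \cite[Theorem~1.2]{LuoSarnak} proved that, for
$F\in C_c^\infty(X)$,
\begin{equation}\label{eq:LS}
 \sum_{t_j\le2T}\left|\int_XF|u_j|^2\,d\mu-\frac3\pi\int_XF\,d\mu\right|^2
 \ll_{F,\eps}T^{1+\eps}.
\end{equation}
Like \cite{SZ}, we need only the case of an incomplete Eisenstein series
\cite[Proposition~3.1]{LuoSarnak}, together with the bound
$L_j\ll t_j^\eps$ of \cite{Iwaniec90,Li}.

\begin{lem}\label{lem:diag}
We have $\sum_{T<t_j\le2T}L_j|D_j-M(\psi)|^2\ll T^{1+\eps}$.
\end{lem}

\begin{proof}
The function
$F(z)=2\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\operatorname{Im}(\gamma z)\,\psi(\operatorname{Im}\gamma z)$
lies in $C_c^\infty(X)$. By unfolding,
\[
 \int_XF|u_j|^2\,d\mu
 =2\int_0^\infty\psi(y)\int_0^1|u_j(x+iy)|^2\,dx\,\frac{dy}{y}=D_j,
 \qquad \frac3\pi\int_XF\,d\mu=M(\psi).
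\]
Now use \eqref{eq:LS} and $L_j\ll T^\eps$.
\end{proof}

\subsection{Jutila's large sieve}

The second input is \cite[Theorem~1.1]{Jutila}, with the odd forms dropped by
positivity.

\begin{lem}[Jutila]\label{lem:jutila}
For $V\ge2$, $1\le H\le V$, $Y\ge1$ and any complex numbers $a_k$,
\[
 \sum_{V\le t_j\le V+H}\frac1{L_j}\Bigl|\sum_{k\le Y}a_k\lambda_j(k)\Bigr|^2
 \ll_\eps(VH+Y)(VY)^\eps\sum_{k\le Y}|a_k|^2.
\]
\end{lem}

\subsection{The tail of the off-diagonal sum}

Choose $0<y_0\le1$ with $\supp\psi\subset[y_0,\infty)$, and put $C=2/y_0$.
Let $S_j^{\mathrm{tail}}$ be the part of $S_j$ with $n>CT$.

\begin{lem}\label{lem:tail}
We have $\sum_{T<t_j\le2T}L_j^{-1}|S_j^{\mathrm{tail}}|^2\ll1$.
\end{lem}

\begin{proof}
By \eqref{eq:K}, $|K_{it}(z)|\le K_0(z)$ and $e^zK_0(z)$ is decreasing. For
$0<t\le2T$ and $n>CT$ it follows that
$B_{m,n}(t)\ll e^{2\pi T-2\pi y_0n}\le e^{-\pi y_0n}$. Hence
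\[
 S_j^{\mathrm{tail}}\ll\sum_{n>CT}n^3e^{-\pi y_0n}\ll e^{-\pi T}.
\]
This suffices, since Lemma~\ref{lem:jutila} with $Y=1$ gives
$\sum_{T<t_j\le2T}L_j^{-1}\ll T^3$.
\end{proof}

\section{The Bessel integral and its first derivative}\label{sec:bessel}

For $f\in L^1(\R^2)$ write
$\widehat f(\zeta)=\int_{\R^2}f(x)e(-x\cdot\zeta)\,dx$. The radial function
$\Psi(x)=\psi(|x|)/|x|$ belongs to $C_c^\infty(\R^2)$. Hence
$\widehat\Psi(\zeta)=g(|\zeta|)$, where $g(r)=\widehat\Psi(r,0)$ is a Schwartz
function depending only on $\psi$.

Given $1\le m<n$ and $r\ge0$, define $\xi=\xi(r)>0$ by
\begin{equation}\label{eq:xi}
 2mn\cosh\xi=m^2+n^2+r^2,\qquad\text{so that}\qquad
 \xi'(r)=\frac{r}{mn\sinh\xi}.
\end{equation}

\subsection{An elementary formula}

\begin{lem}\label{lem:formula}
For $1\le m<n$ and $t>0$,
\begin{equation}\label{eq:formula}
 B_{m,n}(t)=\int_0^\infty g(r)\,\xi'(r)\sin\bigl(t\xi(r)\bigr)\,dr.
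\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(x)=K_{it}(2\pi m|x|)K_{-it}(2\pi n|x|)$ for
$x\in\R^2\setminus\{0\}$. Substituting $v=a|x|$ in \eqref{eq:K} for the first
factor, and $v=b|x|$ for the second, writes $\Phi$ as a superposition of
Gaussians:
\[
 \Phi(x)=\frac14\int_0^\infty\!\!\int_0^\infty
 e^{-\pi(ma+nb)|x|^2}e^{-\pi(m/a+n/b)}\Bigl(\frac ab\Bigr)^{it}\,
 \frac{da\,db}{ab}.
\]
With absolute values inside, the right side becomes
$K_0(2\pi m|x|)K_0(2\pi n|x|)$, which is integrable over $\R^2$. So we may
take the Fourier transform under the integral sign. At a point with
$|\zeta|=r$, the transform of $e^{-\pi c|x|^2}$ is $c^{-1}e^{-\pi r^2/c}$.
Putting $a=be^u$, we find
\begin{align*}
 \widehat\Phi(\zeta)
 &=\frac14\int_{\R}\frac{e^{itu}}{me^u+n}\int_0^\infty
 \exp\left(-\frac\pi b\Bigl(\frac{r^2}{me^u+n}+me^{-u}+n\Bigr)\right)
 \frac{db}{b^2}\,du\\
 &=\frac1{4\pi}\int_{\R}\frac{e^{itu}\,du}{r^2+(me^u+n)(me^{-u}+n)}
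 =\frac1{8\pi mn}\int_{\R}\frac{e^{itu}\,du}{\cosh u+\cosh\xi}.
\end{align*}
Replacing $u$ by $u+2\pi i$ multiplies the last integrand by $e^{-2\pi t}$.
The poles between the two lines are at $u=\pi i\pm\xi$, with residues
$\mp e^{-\pi t\pm it\xi}/\sinh\xi$. Thus $1-e^{-2\pi t}$ times the last
integral equals $4\pi e^{-\pi t}\sin(t\xi)/\sinh\xi$, and
\[
 \widehat\Phi(\zeta)=\frac{\sin(t\xi)}{4mn\sinh(\pi t)\sinh\xi}.
\]
In polar coordinates, Parseval's formula
$\int\Psi\Phi=\int\widehat\Psi\,\widehat\Phi$ now reads
\[
 \int_0^\infty\psi(y)K_{it}(2\pi my)K_{it}(2\pi ny)\,dy
 =\frac1{4\sinh(\pi t)}\int_0^\infty g(r)\,\frac{r\sin(t\xi)}{mn\sinh\xi}\,dr.
\]
By \eqref{eq:B-def} and \eqref{eq:xi}, this is \eqref{eq:formula}.
\end{proof}

\subsection{Bounds for the integral}

\begin{lem}\label{lem:bounds}
For $T\le t\le2T$ and integers $1\le m<n\le CT$,
\[
 B_{m,n}(t)\ll\frac1{T+n^2-m^2},\qquad
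 B_{m,n}'(t)\ll\frac{\log(n/m)}{T+n^2-m^2}.
\]
\end{lem}

\begin{proof}
Write $B=B_{m,n}$, $\ell=n^2-m^2$ and $\vartheta=\log(n/m)$. Since
$\vartheta\ge1/n$, we have both $\vartheta\ge1/\ell$ and $\vartheta\gg1/T$.
The function $\xi$ increases from $\xi(0)=\vartheta$, and
$2mn\sinh\vartheta=\ell$. Hence \eqref{eq:xi} gives
\[
 0\le\xi'(r)\le\frac{2r}{\ell},\qquad
 \xi(r)\le\vartheta+\frac{r^2}{\ell}\le(1+r^2)\vartheta.
\]
As $g$ decays rapidly, we may differentiate \eqref{eq:formula} under the
integral sign, and taking absolute values yields
\begin{equation}\label{eq:first}
 B(t)\ll1/\ell,\qquad B'(t)\ll\vartheta/\ell.
\end{equation}
On the other hand, an integration by parts in \eqref{eq:formula} gives
\[
 tB(t)=g(0)\cos(t\vartheta)+\int_0^\infty g'(r)\cos\bigl(t\xi(r)\bigr)\,dr.
\]
The right side is $O(1)$, and its $t$-derivative is $O(\vartheta)$. Since
$tB'=(tB)'-B$ and $1/T\ll\vartheta$, we obtain
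\begin{equation}\label{eq:second}
 B(t)\ll1/T,\qquad B'(t)\ll\vartheta/T.
\end{equation}
Use \eqref{eq:first} if $\ell\ge T$, and \eqref{eq:second} otherwise.
\end{proof}

\section{The large sieve on a dyadic block}\label{sec:sieve}

For powers of two $N$ and $R$ with $1\le R\le N\le CT$, define the block
\[
 \fB(N,R)=\{(m,n):\ 1\le m<n\le CT,\quad N\le n<2N,\quad R\le n-m<2R\}.
\]
These $O(\log^2T)$ sets partition the pairs with $1\le m<n\le CT$.

\begin{lem}\label{lem:block}
Let $\fB=\fB(N,R)$, and let $I=(V,V+H]\subset(T,2T]$ with $H\ge1$. For each
$(m,n)\in\fB$ let $c_{m,n}$ be a $C^1$ function on $[V,V+H]$ such that
$|c_{m,n}(t)|+H|c_{m,n}'(t)|\le A$. Then
\[
 \sum_{t_j\in I}\frac1{L_j}
 \Bigl|\sum_{(m,n)\in\fB}c_{m,n}(t_j)\lambda_j(m)\lambda_j(n)\Bigr|^2
 \ll T^\eps(TH+N^2)NRA^2.
\]
\end{lem}

\begin{proof}
Suppose first that the $c_{m,n}$ are constant. By \eqref{eq:hecke} the inner
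sum is $\sum_{k\le4N^2}a_k\lambda_j(k)$, where
\[
 a_k=\sum_{d<2R}a_k^{(d)},\qquad
 a_k^{(d)}=\sum_{\substack{(m,n)\in\fB\\ d\mid m,\ d\mid n,\ mn=kd^2}}c_{m,n}.
\]
Fix $d$. In every pair that occurs, $d$ divides the positive integers $n<2N$
and $n-m<2R$, so there are at most $4NR/d^2$ such pairs. Each belongs to one
value of $k$, and at most $\tau(k)\ll T^\eps$ of them belong to the same $k$.
By Cauchy's inequality, $\sum_k|a_k^{(d)}|^2\ll T^\eps NRA^2/d^2$. The
triangle inequality in $\ell^2$ then gives
\[
 \sum_k|a_k|^2\ll T^\eps NRA^2\Bigl(\sum_{d<2R}\frac1d\Bigr)^2
 \ll T^{2\eps}NRA^2,
\]
and Lemma~\ref{lem:jutila} proves the assertion in this case.

In general, put $P_j(t)=\sum_{(m,n)\in\fB}c_{m,n}(t)\lambda_j(m)\lambda_j(n)$.
For $t_j\in I$ we have $P_j(t_j)=P_j(V)+\int_V^{t_j}P_j'(t)\,dt$, and so
\[
 |P_j(t_j)|^2\le2|P_j(V)|^2+\frac2H\int_I|HP_j'(t)|^2\,dt.
\]
The coefficients of $P_j(V)$, and those of $HP_j'(t)$ for each fixed $t$, are
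independent of $j$ and bounded by $A$. Divide by $L_j$, sum over $t_j\in I$,
and apply the constant case to both terms.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{thm:offdiag}
For $T\ge2$ we have $\sum_{T<t_j\le2T}L_j^{-1}|S_j|^2\ll T^{1+\eps}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tail} and Cauchy's inequality over the blocks, it is enough
to prove this bound for the part $S_j^{\fB}$ of $S_j$ that comes from one
block $\fB=\fB(N,R)$. For $(m,n)\in\fB$ we have
\begin{equation}\label{eq:sizes}
 n^2-m^2\ge NR,\qquad \log(n/m)\ll\frac RN\log T.
\end{equation}
The first inequality is clear. For the second, if $m\ge n/2$ then
$\log(n/m)\le(n-m)/m\le4R/N$, while if $m<n/2$ then $R/N>1/4$ and
$\log(n/m)\le\log(CT)$.

Divide $(T,2T]$ into $\max(1,\lfloor TR/N\rfloor)$ intervals of equal length
$H$. Because $1\le N/R\le CT$, we have $1\le H\le T$ and $H\asymp N/R$.
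Lemma~\ref{lem:bounds} and \eqref{eq:sizes} give
\[
 |B_{m,n}(t)|+H|B_{m,n}'(t)|\ll\frac{\log T}{T+NR}
 \qquad\bigl((m,n)\in\fB,\ T\le t\le2T\bigr).
\]
Apply Lemma~\ref{lem:block} on each of the $T/H$ intervals. Since
$N^2/H\asymp NR$, the result is
\[
 \sum_{T<t_j\le2T}\frac{|S_j^{\fB}|^2}{L_j}
 \ll T^\eps\,\frac TH\,(TH+N^2)\,\frac{NR}{(T+NR)^2}
 \ll T^{1+\eps}\frac{NR}{T+NR}\le T^{1+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t_j>2$ the factor $\coth(\pi t_j)$ is bounded, so \eqref{eq:split} gives
\[
 L_j|\mu_j(\psi)-M(\psi)|^2\ll L_j|D_j-M(\psi)|^2+L_j^{-1}|S_j|^2.
\]
Sum over $T<t_j\le2T$, and apply Lemma~\ref{lem:diag} and
Theorem~\ref{thm:offdiag}. This proves \eqref{eq:main} for $U=T$, and hence
for all $1\le U\le T$.
\end{proof}

\end{document}
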